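\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\et}{{\text{\rm et}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{im}}

\title{A short proof of duality for\\ integral \'etale motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Geisser's duality theorem for integral \'etale motivic cohomology
from one identity for Bockstein maps. The proof needs neither an integral
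trace map nor a structure theorem for the cohomology groups.
\end{abstract}

\section{Introduction}
Throughout, $X$ denotes a $d$-dimensional smooth projective variety over a
field $k$. We give a short proof of the duality theorem of Geisser \cite{G}
for the groups $H^i_\et(X,\Z(n))$.

The main theorem concerns algebraically closed fields. For $m$ invertible in
$k$, $i+j=2d$ and $w=n+u-d>0$, it provides a Galois invariant pairing
\begin{equation}\label{first}
H^j_\et(X,\Z(u))/m\times{}_mH^{i+1}_\et(X,\Z(n))\to\Z/m(w)
\end{equation}
with trivial left kernel, and a perfect secondary pairing
\begin{equation}\label{second}
{}_mH^{j+1}_\et(X,\Z(u))^0\times{}_mH^{i+1}_\et(X,\Z(n))^0\to\Z/m(w).
\end{equation}
Here the superscript $0$ marks the right kernels of \eqref{first} and of the
pairing obtained by exchanging $(i,n)$ and $(j,u)$. Finally, for $w=1$ and
$i+1=2n$, the pairing \eqref{second} restricts to a perfect pairing on the
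$m$-torsion of the divisible subgroups. We prove all of this in
Theorem~\ref{main}. The proof also shows that $w>0$ can be weakened to
$(i,j)\ne(2n,2u)$, and that the right kernel of \eqref{first} equals the
$m$-torsion of the divisible subgroup whenever $j\ne2u$.

In \cite{G}, the pairing is built from the integral cup product and a trace
map. The trace rests on the comparison of Zariski and \'etale motivic
cohomology in weights $\ge d$, and its target is identified using Suslin's
computation of the $K$-theory of $k$. The statement on divisible subgroups is
then deduced from three results of \cite{Gs}: a structure theorem, a splitting
of the torsion subgroup, and a duality for torsion in $l$-adic cohomology.
We replace all these ingredients by Lemma~\ref{key}, which gives the existence
of the pairing and its right kernel in one step. What remains are the standard
descriptions of $\Z(n)$ with finite and rational coefficients, Poincar\'e
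duality, and Deligne's theorem on weights. The original proof depends on these
as well.

The same lemma gives the pairings of \cite{G} over finite and local fields.
Over a finite field we recover the criterion for perfectness
\cite[Thm.~3.1]{G} for each prime, including the characteristic. That theorem
also asserts that perfectness for all $m$ makes the whole group
$H^{2n+1}_\et(X,\Z(n))$ finite, and not only its primary components. We obtain
this implication only under a semisimplicity hypothesis, which the argument in
\cite{G} also appears to need; see Remark~\ref{gap}. We do not discuss the
parts of \cite{G} on regular homomorphisms and on arithmetic schemes.

Both of our tools have a history. Lemma~\ref{key} adapts the argument by which
Tate found the kernel of his pairing on the Brauer group of a surface
\cite[Thm.~5.1]{T1}; see \cite[Ch.~3]{J} for higher Brauer groups.
Lemma~\ref{weight} is known \cite[Prop.~3.1]{RS}, \cite{K2}, and we include its
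proof. The method goes back to \cite{B} and \cite{CTR}, and a recent account is
\cite[App.~C]{CS}. For arithmetic schemes, integral duality is deduced from
duality with finite coefficients in \cite[Prop.~3.4]{FM} and \cite[\S3]{G},
assuming finite generation. Our contribution is the observation that Tate's
argument makes the trace map and the structure theory unnecessary.

\medskip

Notation: For an abelian group $G$, we write ${}_mG$, $G\{l\}$, $\Tor G$ and
$\Div G$ for the $m$-torsion, the $l$-primary torsion, the torsion, and the
maximal divisible subgroup. If ${}_lG$ is finite, then $G\{l\}$ is the sum of a
finite group and finitely many copies of $\Q_l/\Z_l$. Hence
\begin{equation}\label{div}
{}_m\Div G={}_mG\cap\bigcap_r m^rG\qquad\text{if ${}_mG$ is finite.}
\end{equation}
In particular, $\Div G$ then has the same $m$-torsion as the group of divisible
elements of $G$, which is the group used in \cite{G}.

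We view Bloch's cycle complex $\Z(n)$ on the \'etale site, and put
$\Z(n)=\bigoplus_{l\ne p}\Q_l/\Z_l(n)[-1]$ for $n<0$, where
$p=\operatorname{char}k$. By Geisser and Levine, $\Z/m(n)\cong\mu_m^{\otimes n}$
for $m$ invertible in $k$ \cite[Thm.~1.5]{GL2}, and
$\Z/p^r(n)\cong W_r\Omega^n_{\log}[-n]$ for $k$ perfect of characteristic $p>0$
\cite[Thm.~8.5]{GL1}. Rationally one has \cite[\S2]{K1}
\begin{equation}\label{rat}
CH^n(X,2n-i)\otimes\Q\cong H^i_\et(X,\Z(n))\otimes\Q,
\end{equation}
so $H^i_\et(X,\Z(n))$ is torsion for $i>2n$. Deligne's theorem
\cite[Thm.~1.6]{D} says that for $Y$ smooth and projective over $\F_q$ and
$l\nmid q$, the characteristic polynomial of the geometric Frobenius on
$H^j_\et(\bar Y,\Q_l)$ has integer coefficients independent of $l$, and that its
complex roots have absolute value $q^{j/2}$.

\section{Algebraically closed fields}
We abbreviate
\begin{align*}
A^i&=H^i_\et(X,\Z(n)),& A^i_m&=H^i_\et(X,\Z/m(n)),\\
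B^j&=H^j_\et(X,\Z(u)),& B^j_m&=H^j_\et(X,\Z/m(u)).
\end{align*}
There is a coefficient sequence
\begin{equation}\label{coeff}
0\to A^i/m\xrightarrow{\rho_m}A^i_m\xrightarrow{\partial_m}{}_mA^{i+1}\to0,
\end{equation}
and likewise for $B$. We write $\rho=\rho_m$ and $\partial=\partial_m$. Let $\pi$
be induced by the projection $\Z/ms\to\Z/m$, and $\iota$ by the injection
$s\colon\Z/m\to\Z/ms$.

Now let $k$ be algebraically closed, $m$ invertible in $k$, $i+j=2d$ and
$w=n+u-d$. Poincar\'e duality \cite[VI, \S11]{M1} is a perfect pairing of finite
groups
\begin{equation}\label{pd}
\langle\ ,\ \rangle\colon B^j_m\times A^i_m\to\Z/m(w)\subset\Q/\Z(w).
\end{equation}
It is given by the cup product followed by a trace which commutes with $\iota$.
Since $\iota y\cup x=\iota(y\cup\pi x)$, and similarly on the other side, we
have
\begin{equation}\label{adj}
\langle\iota y,x\rangle=\langle y,\pi x\rangle,\qquad
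\langle\pi y,x\rangle=\langle y,\iota x\rangle
\end{equation}
in $\Q/\Z(w)$. We denote annihilators under \eqref{pd} by $\perp$. The next two
results use only \eqref{coeff}, \eqref{pd} and \eqref{adj}. They therefore
hold with $A$ and $B$ exchanged, and also in the settings of the following
sections, where the values lie in $\Z/m$.

\begin{lemma}\label{key}
We have $\rho(\Tor B^j)^\perp=\partial^{-1}({}_m\Div A^{i+1})$.
\end{lemma}

\begin{proof}
Let $s$ be a power of $m$. The Bockstein map of
$0\to\Z/s\to\Z/ms\to\Z/m\to0$ is $\rho_s\partial_m$, because this sequence
receives a map from $0\to\Z\to\Z\to\Z/m\to0$. The same holds with $m$ and $s$
exchanged, so the sequences
$$A^i_{ms}\xrightarrow{\ \pi\ }A^i_m\xrightarrow{\rho_s\partial_m}A^{i+1}_s,
\qquad
B^{j-1}_s\xrightarrow{\rho_m\partial_s}B^j_m\xrightarrow{\ \iota\ }B^j_{ms}$$
are exact. As $\pi$ is the transpose of $\iota$, we get
$$\rho({}_sB^j)^\perp=(\ker\iota)^\perp=\im\pi=\partial^{-1}(sA^{i+1}).$$
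Take the intersection over all $s$. Since $\rho$ kills torsion of order prime to
$m$, the left side becomes $\rho(\Tor B^j)^\perp$. For the right side use
\eqref{div}.
\end{proof}

We want to define the pairings \eqref{first} and \eqref{second} by
\begin{equation}\label{def}
(b,\partial x)\mapsto\langle\rho b,x\rangle
\qquad\text{and}\qquad
(\partial y,\partial x)\mapsto\langle y,x\rangle.
\end{equation}

\begin{proposition}\label{formal}
Let $I=\rho(A^i)$ and $J=\rho(B^j)$.
\begin{enumerate}
\item[\rm(a)] If $I$ and $J$ are orthogonal, then both pairings are well defined,
the first is non-degenerate on the left, and the second is perfect.
\item[\rm(b)] If $B^j=\Tor B^j+mB^j$, then $I$ and $J$ are orthogonal, and the
right kernel of the first pairing is ${}_m\Div A^{i+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $I=\ker\partial$, the value $\langle\rho b,x\rangle$ depends only on
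$b$ and $\partial x$. If it is zero for all $x$, then $\rho b=0$, so $b\in mB^j$.
The right kernel is $\partial(J^\perp)\cong J^\perp/I$, and after exchanging $A$
and $B$ it is $\partial(I^\perp)\cong I^\perp/J$. These two groups are dual
under \eqref{pd}, because $I^{\perp\perp}=I$ and $J^{\perp\perp}=J$.

(b) Here $J=\rho(\Tor B^j)$, so $J^\perp=\partial^{-1}({}_m\Div A^{i+1})$ by
Lemma~\ref{key}. This group contains $\ker\partial=I$, and its image under
$\partial$ is ${}_m\Div A^{i+1}$.
\end{proof}

\begin{lemma}\label{weight}
If $k$ is algebraically closed and $j\ne2u$, then $B^j=\Tor B^j+mB^j$.
\end{lemma}

\begin{proof}
We show that $B^j/\Tor B^j$ is divisible by each prime $l\mid m$. Let $b\in B^j$.
By \eqref{rat}, a non-zero multiple of $b$ is the class of a higher Chow cycle.
Both $X$ and this cycle are defined over a finitely generated field $k_0$, so
the image of $b$ in $V=H^j_\et(X,\Q_l(u))$ is fixed by the absolute Galois group
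of $k_0$. Spread $X$ out to a smooth projective scheme over a normal base of
finite type over $\Z[1/l]$ with function field $k_0$, and choose a closed point
of the base, with residue field $\F_q$. By smooth and proper base change and
Deligne's theorem, a Frobenius element at this point acts on $V$ with
eigenvalues of absolute value $q^{j/2-u}\ne1$. Hence $b$ maps to zero in $V$.

Thus some $l^eb$ maps to zero in $H^j_\et(X,\Z_l(u))$, and in particular in
$B^j_{l^{e+1}}$. By \eqref{coeff} we can write $l^eb=l^{e+1}b'$, and then
$b-lb'$ is torsion.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be algebraically closed, $m$ invertible in $k$, and $i+j=2d$. Assume that
$(i,j)\ne(2n,2u)$, which is automatic if $w=n+u-d\ne0$.
\begin{enumerate}
\item[\rm(a)] The formulas \eqref{def} define Galois invariant pairings
\eqref{first} and \eqref{second}. The first is non-degenerate on the left, and
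the second is perfect.
\item[\rm(b)] If $j\ne2u$, then
${}_mH^{i+1}_\et(X,\Z(n))^0={}_m\Div H^{i+1}_\et(X,\Z(n))$.
\item[\rm(c)] If $n+u=d+1$ and $i=2n-1$, then \eqref{second} is a perfect pairing
$${}_m\Div H^{2u}_\et(X,\Z(u))\times{}_m\Div H^{2n}_\et(X,\Z(n))\to\mu_m.$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $j\ne2u$, then Lemma~\ref{weight} and Proposition~\ref{formal}(b) give (b), and
show that $I$ and $J$ are orthogonal. If $j=2u$, then $i\ne2n$, and orthogonality
follows by exchanging $A$ and $B$. Proposition~\ref{formal}(a) now gives the
pairings in (a). If $X$ is defined over $k_0\subset k$, they are invariant under
$\operatorname{Aut}(k/k_0)$, because $\rho$, $\partial$ and \eqref{pd} are
equivariant. In (c) both $i=2n-1$ and $j=2u-1$ are odd, so (b) applies to both
factors of \eqref{second}.
\end{proof}

\begin{remark}
Up to sign, these are the pairings of \cite{G}, here and in the next two
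sections. Indeed, the pairing $\operatorname{tr}(b\cup a)$ used there satisfies
the first formula in \eqref{def} by the Leibniz rule
$b\cup\partial x=\pm\partial(\rho b\cup x)$, and this formula determines it
because $\partial$ is surjective. The map $\delta$ of \cite{G} is the restriction
of $\partial$ to $I^\perp\cong\Hom({}_mA^{i+1},\Z/m(w))$. It thus induces our
secondary pairing, and it vanishes exactly when the first pairing is perfect.
\end{remark}

\begin{remark}
The restrictions on the degrees are needed already for $d=0$ and $i=j=u=0$. If
$n=0$, then $I=J=\Z/m$ are not orthogonal. If $n=1$, then \eqref{first} is the
perfect pairing $\Z/m\times{}_mk^\times\to\mu_m$, although $k^\times$ is divisible.
\end{remark}

\section{Finite fields}
Let $k$ be finite, let $m\ge1$ be arbitrary, and let
$$n+u=d,\qquad i+j=2d+1.$$
Cup product and trace give a perfect pairing of finite groups
$B^j_m\times A^i_m\to\Z/m$ \cite[Thm.~1.14]{M2}, which satisfies \eqref{adj} for
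the same reason as before. As in \cite{G}, we use the standard consequence of
Deligne's theorem and its crystalline counterpart that
$H^i_\et(X,\Q_l/\Z_l(n))$ is finite for every prime $l$ if $i\ne2n,2n+1$; see
\cite[\S2]{CSS} or \cite[\S6]{M2}.

\begin{theorem}\label{finite}
The first formula in \eqref{def} defines a pairing
$$H^j_\et(X,\Z(u))/m\times{}_mH^{i+1}_\et(X,\Z(n))\to\Z/m$$
with trivial left kernel.
\begin{enumerate}
\item[\rm(a)] For $i\ne2n,2n+1$ it is perfect.
\item[\rm(b)] For $i=2n$ its right kernel is ${}_m\Div H^{2n+1}_\et(X,\Z(n))$. So it
is perfect if and only if $H^{2n+1}_\et(X,\Z(n))\{l\}$ is finite for all $l\mid m$.
\item[\rm(c)] For $i=2n+1$ its right kernel is dual to
${}_m\Div H^{2u+1}_\et(X,\Z(u))$. So it is perfect if and only if
$H^{2u+1}_\et(X,\Z(u))\{l\}$ is finite for all $l\mid m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i\le2n$. Then $j>2u$, so $B^j$ is torsion. By Proposition~\ref{formal} the
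pairing exists, has trivial left kernel, and has right kernel ${}_m\Div A^{i+1}$.
This group vanishes if and only if $A^{i+1}\{l\}$ is finite for all $l\mid m$.
That is the case for $i<2n$, since $A^{i+1}\{l\}$ is a quotient of
$H^i_\et(X,\Q_l/\Z_l(n))$.

If $i>2n$, then $j\le2u$. Exchange $A$ and $B$, and use that the two right kernels
are dual by Proposition~\ref{formal}(a).
\end{proof}

For completeness we recall how the torsion group $A^{2n+1}$ is related to Tate's
conjecture. Part (a) below is \cite[Thm.~1.4]{RS}, and (b) follows
\cite[\S6]{M2}. Let $F$ be the Frobenius and $V_l=H^{2n}_\et(\bar X,\Q_l(n))$ for
$l\ne p$.

\begin{proposition}\label{tate}
{\rm(a)} For $l\ne p$, the group $A^{2n+1}\{l\}$ is finite if and only if $V_l^F$ is
spanned by classes of cycles on $X$.

{\rm(b)} Assume that $\ker(F-1)=\ker(F-1)^2$ on $V_l$ for almost all $l$. Then the
pairing for $i=2n$ is perfect for all $m$ if and only if $A^{2n+1}$ is finite.
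\end{proposition}

\begin{proof}
(a) By the Hochschild--Serre sequence and Deligne's theorem,
$H^{2n}_\et(X,\Z_l(n))\otimes\Q=V_l^F$. The limit of \eqref{coeff} shows that the
quotient of the finitely generated $\Z_l$-module $H^{2n}_\et(X,\Z_l(n))$ by the
span of $A^{2n}$ is the Tate module of $A^{2n+1}$. This module is torsion free,
and it is zero exactly when $A^{2n+1}\{l\}$ is finite. Now apply \eqref{rat}.

(b) By Theorem~\ref{finite}, it suffices to show that $A^{2n+1}\{l\}$ is divisible
for almost all $l$. Let $c$ be the multiplicity of the eigenvalue $1$ on $V_l$,
which is independent of $l$. For almost all $l$, the groups $H^*_\et(\bar X,\Z_l)$
are torsion free \cite{Ga}. Reducing characteristic polynomials modulo $l$, we see
that for almost all $l$ the eigenvalue $1$ has multiplicity $0$ on
$H^{2n-1}_\et(\bar X,\Z/l(n))$ and $c$ on $H^{2n}_\et(\bar X,\Z/l(n))$. Hence
$\dim A^{2n}_l\le c$. By hypothesis $H^{2n}_\et(X,\Z_l(n))$ has rank $c$, so the
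injection $H^{2n}_\et(X,\Z_l(n))/l\to A^{2n}_l$ is onto. The equality
$\im\pi=\partial^{-1}(sA^{2n+1})$ in the proof of Lemma~\ref{key} then gives
${}_lA^{2n+1}\subset\Div A^{2n+1}$, so $A^{2n+1}\{l\}$ is divisible.
\end{proof}

\begin{remark}\label{gap}
In \cite[Thm.~3.1]{G}, the equivalence in (b), and its mirror image for $i=2n+1$,
are stated without a hypothesis on $F$. Theorem~\ref{finite} gives the ``if'' part
unconditionally, and in the other direction it gives the finiteness of every
primary component. The vanishing of almost all components is attributed to
Gabber's theorem in the proof of \cite[Prop.~3.2]{G}. However, $A^{2n+1}\{l\}$
modulo its divisible part is $\Tor H^{2n+1}_\et(X,\Z_l(n))$, which contains the
torsion of the cokernel of $F-1$ on $H^{2n}_\et(\bar X,\Z_l(n))$. The theorems of
Deligne and Gabber alone do not exclude a block
$\left(\begin{smallmatrix}1&l\\0&1\end{smallmatrix}\right)$ in $F$ for infinitely
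many $l$, and we do not know how to remove the hypothesis in general. It holds
for abelian varieties. It can be dropped for $n=1$, since for divisors it follows
from Tate's conjecture \cite[\S2]{T2}.
\end{remark}

\section{Local fields}
Let $k$ be complete for a discrete valuation with finite residue field, let $m$ be
invertible in $k$, and let
$$n+u=d+1,\qquad i+j=2d+2.$$
Local duality \cite[I, Cor.~2.3]{M3} and Poincar\'e duality show that cup product and
trace give a perfect pairing of finite groups $B^j_m\times A^i_m\to\Z/m$, again
satisfying \eqref{adj}. For a prime $l$ invertible in $k$, the limit over $m=l^r$
yields a pairing
\begin{equation}\label{ladic}
B^j\times H^i_\et(X,\Z_l(n))\to\Z_l.
\end{equation}

\begin{theorem}
The first formula in \eqref{def} defines a pairing
$$H^j_\et(X,\Z(u))/m\times{}_mH^{i+1}_\et(X,\Z(n))\to\Z/m$$
with trivial left kernel. Its right kernel is contained in
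${}_m\Div H^{i+1}_\et(X,\Z(n))$, with equality if $i<2n$. In particular, it is perfect
if $H^i_\et(X,\Q_l/\Z_l(n))$ is finite for all $l\mid m$.
\end{theorem}

\begin{proof}
If $i<2n$, then $B^j$ is torsion, and if $i>2n$, then $A^i$ is torsion. In both cases
$I$ and $J$ are orthogonal by Proposition~\ref{formal}(b), which also gives the right
kernel for $i<2n$.

Let $i=2n$, so that $j=2u$. To prove orthogonality, it suffices to show that the pairing
$B^{2u}\times A^{2n}\to\Z_l$ induced by \eqref{ladic} is zero for each $l\mid m$. As
$\Z_l$ is torsion free, by \eqref{rat} we can check this on two algebraic cycles.
Their codimensions add up to $d+1$, so by Chow's moving lemma we can take their
supports to be disjoint. Then the cup product of their classes vanishes.

Thus Proposition~\ref{formal}(a) applies for all $i$. The right kernel
$\partial(J^\perp)$ lies in ${}_m\Div A^{i+1}$ by Lemma~\ref{key}, since
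$J\supset\rho(\Tor B^j)$. The last claim follows because $A^{i+1}\{l\}$ is a quotient
of $H^i_\et(X,\Q_l/\Z_l(n))$.
\end{proof}

Geisser \cite[\S4]{G} shows that the right kernel can be non-zero for a curve and,
with the help of S.~Saito and K.~Sato, for a surface with good reduction. Both
examples can be checked directly. Let $l$ be prime to the residue characteristic, and
let $j=u+d$. Then $CH^u(X,2u-j)$ consists of classes of zero-cycles on
$X\times\Delta^{u-d}$, each supported over a finite set $Z$ of closed points of $X$.
The cup product of such a class with $x=(x_r)\in H^i_\et(X,\Z_l(n))$ depends only on
$x|_Z$. So if $x$ vanishes at all closed points, then by \eqref{rat} it is orthogonal
to $B^j$ under \eqref{ladic}. If moreover $x\notin\varprojlim A^i/l^r$, then some
$\partial x_r$ is a non-zero element of the right kernel.

\begin{example}
Let $X=\mathbb G_m/q^{\Z}$ be a Tate curve, and $(i,n)=(1,0)$. The covers
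$\mathbb G_m/q^{l^r\Z}\to X$ define a non-zero class $x\in H^1_\et(X,\Z_l)$. They are
surjective on points over every finite extension of $k$, so $x$ vanishes at all closed
points. On the other hand, $A^1=H^1_\et(X,\Z)=0$.
\end{example}

\begin{example}
Let $E/\Q_p$ be an elliptic curve with good reduction and without complex
multiplication, let $X=E\times E$, and $(i,n)=(2,1)$. Let $\mathcal X/\Z_p$ be the
smooth model and $Y$ its special fiber. Classes coming from
$H^2_\et(\mathcal X,\Z_l(1))\cong H^2_\et(Y,\Z_l(1))$ vanish at all closed points of $X$,
because $H^2_\et(\mathcal O_{k'},\mu_{l^r})=0$ for $k'/\Q_p$ finite. In
$H^2_\et(\bar X,\Q_l(1))\cong H^2_\et(\bar Y,\Q_l(1))$ they span a space of dimension at
least $4$, containing the two axes, the diagonal and the graph of Frobenius. Since
$A^2=\Pic X$ spans a space of dimension $3$, one of these classes lies outside
$\varprojlim A^2/l^r$.
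\end{example}

\small
\begin{thebibliography}{99}

\bibitem{B} S.~Bloch, Torsion algebraic cycles and a theorem of Roitman,
Compositio Math. 39 (1979), 107--127.

\bibitem{CTR} J.-L.~Colliot-Th\'el\`ene, W.~Raskind, $\mathcal K_2$-cohomology and the
second Chow group, Math. Ann. 270 (1985), 165--199.

\bibitem{CSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, C.~Soul\'e, Torsion dans le groupe
de Chow de codimension deux, Duke Math. J. 50 (1983), 763--801.

\bibitem{CS} J.-L.~Colliot-Th\'el\`ene, S.~Schreieder, Divisibility phenomena in motivic
Bloch--Ogus theory, arXiv:2605.22494.

\bibitem{D} P.~Deligne, La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{FM} M.~Flach, B.~Morin, Weil-\'etale cohomology and zeta-values of proper regular
arithmetic schemes, Doc. Math. 23 (2018), 1425--1560.

\bibitem{Ga} O.~Gabber, Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e,
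C. R. Acad. Sci. Paris 297 (1983), 179--182.

\bibitem{Gs} T.~Geisser, On the structure of \'etale motivic cohomology,
J. Pure Appl. Algebra 221 (2017), 1614--1628.

\bibitem{G} T.~Geisser, Duality of integral \'etale motivic cohomology, arXiv:1712.09021.

\bibitem{GL1} T.~Geisser, M.~Levine, The $K$-theory of fields in characteristic $p$,
Invent. Math. 139 (2000), 459--493.

\bibitem{GL2} T.~Geisser, M.~Levine, The Bloch--Kato conjecture and a theorem of
Suslin--Voevodsky, J. Reine Angew. Math. 530 (2001), 55--103.

\bibitem{J} T.~Jahn, Higher Brauer groups, Dissertation, LMU M\"unchen, 2015.

\bibitem{K1} B.~Kahn, Classes de cycles motiviques \'etales,
Algebra Number Theory 6 (2012), 1369--1407.

\bibitem{K2} B.~Kahn, Divisibility properties of motivic cohomology, arXiv:1801.06010.

\bibitem{M1} J.~S.~Milne, \'Etale cohomology, Princeton University Press, 1980.

\bibitem{M2} J.~S.~Milne, Values of zeta functions of varieties over finite fields,
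Amer. J. Math. 108 (1986), 297--360.

\bibitem{M3} J.~S.~Milne, Arithmetic duality theorems, Academic Press, 1986.

\bibitem{RS} A.~Rosenschon, V.~Srinivas, \'Etale motivic cohomology and algebraic cycles,
J. Inst. Math. Jussieu 15 (2016), 511--537.

\bibitem{T1} J.~Tate, On the conjectures of Birch and Swinnerton-Dyer and a geometric
analog, S\'eminaire Bourbaki, Exp. 306 (1966).

\bibitem{T2} J.~Tate, Conjectures on algebraic cycles in $l$-adic cohomology, in: Motives,
Proc. Sympos. Pure Math. 55, Part 1 (1994), 71--83.

\end{thebibliography}

\end{document}
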